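\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\wid}{width}

\title{An asymptotically sharp Sauer--Shelah lemma\\ for the middle layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl and Pach proved in 1984 that an $r$-uniform set system on $n$ points with VC-dimension at most $d<r$ has at most $\binom nd$ members. Recent work has lowered this bound to $\binom{n-1}{d}+o(n^{d-1})$ when $d$ is fixed and $r=d+1$, a relative saving of order $1/n$.

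We improve the Frankl--Pach bound by a constant factor whenever $d$, $r-d$ and $n-r-d$ are all of order $n$, and in the middle layer we find the correct factor. For $r=\lfloor n/2\rfloor$ and every $d$ with $n-2d\gg n^{2/3}\log n$, the maximum size is $\binom{n-1}{d}+o\big(\binom{n-1}{d-1}\big)$. In particular it is asymptotic to $(1-d/n)\binom nd$. We prove the same formula for every $d=o(n)$ when $r/n$ is bounded away from $0$ and $1$. The main upper bound holds for Sperner families as well, and comes from following a local version of the width through a sequence of random projections. The lower bound is a lattice-path construction with exactly $\binom{n-1}{d}$ members, available in every uniformity $d\le r\le n-d$.
\end{abstract}

\section{Introduction}
\subsection{Background}
The \emph{trace} of a set system $\cF\subseteq 2^{[n]}$ on a set $T$ is $\cF|_T=\{F\cap T:F\in\cF\}$. The set $T$ is \emph{shattered} if $\cF|_T=2^T$, and the \emph{VC-dimension} $\VC(\cF)$ is the largest size of a shattered set. Write $\binom{n}{\le d}=\sum_{i=0}^d\binom ni$. The basic result of the subject is due to Sauer~\cite{Sauer}, Perles and Shelah~\cite{Shelah}, and Vapnik and Chervonenkis~\cite{VC}.

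\begin{lemma}\label{lem:Sauer}
If $\cF\subseteq 2^{[n]}$ and $\VC(\cF)\le d$, then $|\cF|\le\binom{n}{\le d}$.
\end{lemma}

This is sharp for all $n$ and $d$. No comparable answer is known when all members must have the same size.

\begin{ques}\label{ques}
Let $d\le r\le n-d$. What is the largest size $M(n,r,d)$ of a set system $\cF\subseteq\binom{[n]}{r}$ with $\VC(\cF)\le d$?
\end{ques}

Outside this range of $r$ the whole layer has VC-dimension less than $d$. Taking complements gives $M(n,r,d)=M(n,n-r,d)$. The general upper bound was proved by linear algebra.

\begin{theorem}[Frankl--Pach~\cite{FP}]\label{thm:FP}
$M(n,r,d)\le\binom nd$.
\end{theorem}

Most later work concerns $r=d+1$. Here Erd\H{o}s~\cite{Erdos} and Frankl and Pach conjectured that the answer for large $n$ is $\binom{n-1}{d}$, the size of a star. Ahlswede and Khachatrian~\cite{AK} found a family with $\binom{n-4}{d-2}$ more members. Their construction is optimal for $d=2$ and $n\ge7$~\cite{WXZ}, but not for $d\ge3$~\cite{TX,ZGlift}. After the improvements of Theorem~\ref{thm:FP} in~\cite{MZ,GXYZZ}, Chao, Xu, Yip and Zhang~\cite{CXYZ} showed that for fixed $d$ almost all of the gap $\binom nd-\binom{n-1}{d}=\binom{n-1}{d-1}$ can be removed:
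\begin{equation}\label{eq:CXYZ}
M(n,d+1,d)\le\binom{n-1}{d}+O_d\big(n^{d-1-\frac1{4d-2}}\big).
\end{equation}
Yang and Yu~\cite{YY} reduced the error term to $O_d(n^{d-2})$.

These two proofs use the fact that each member is itself a $(d+1)$-set, and so has a missing trace. They also need $n$ to be large in terms of $d$, and then the gap is a vanishing proportion of $\binom nd$. Much less is known for general parameters. Zhao and Ge~\cite{ZGshadow} recently proved that Theorem~\ref{thm:FP} is strict whenever $1\le d<r<n-d$. We are not aware of a stronger bound in the literature for $d$ proportional to $n$, where even the leading constant is in question.

\subsection{Improvement on the Frankl--Pach bound}
Our main result answers Question~\ref{ques} asymptotically in the middle layer for almost the whole range of $d$, and in all linear uniformities for sublinear $d$.

\begin{theorem}\label{thm:main}
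Let $r=r(n)$ and $d=d(n)\ge1$, and suppose that one of the following holds as $n\to\infty$:
\begin{enumerate}
\item[\textup{(1)}] $r=\lfloor n/2\rfloor$ and $(n-2d)/(n^{2/3}\log n)\to\infty$;
\item[\textup{(2)}] $r/n\to1/2$ and $\limsup d/n<1/2$;
\item[\textup{(3)}] $r/n$ is bounded away from $0$ and $1$, and $d/n\to0$.
\end{enumerate}
Then
\[
M(n,r,d)=\binom{n-1}{d}+o\left(\binom{n-1}{d-1}\right).
\]
\end{theorem}

Thus in the middle layer the Frankl--Pach bound is too large by the factor $n/(n-d)$, which can be arbitrarily close to $2$. The value that Erd\H{o}s, Frankl and Pach proposed for $r=d+1$ is the correct asymptotic answer there. Some condition on $n-2d$ is necessary in~(1): for $n=2d+2$, the Ahlswede--Khachatrian family lies in the middle layer and exceeds $\binom{n-1}{d}$ by $(\frac18+o(1))\binom{n-1}{d-1}$.

The upper bounds in~(1) and~(2) come from a single inequality, which does not require uniformity. A \emph{Sperner family} is one in which no member contains another.

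\begin{theorem}\label{thm:upper}
There is an absolute constant $K$ with the following property. Let $1\le d\le r\le n/2$ and $n-2d\ge Kn^{2/3}\log n$. Let $\cF\subseteq2^{[n]}$ be a Sperner family with $\VC(\cF)\le d$ and $r\le|F|\le n-r$ for all $F\in\cF$. Then
\[
|\cF|\le\binom{n-1}{d}+\left(\gamma+\frac{Kn^{2/3}\log n}{n-2d}\right)\binom{n-1}{d-1},
\qquad\text{where}\quad
\gamma=\frac{(n-2r)(n-d)}{(n-r)(n-2d)}.
\]
\end{theorem}

The coefficient $\gamma$ decreases from $1$ at $r=d$ to $0$ at $r=n/2$, and both end values are best possible. If $d/n\to p$ and $r/n\to\rho$ with $0<p<\rho\le1/2$, then $\gamma$ tends to a limit smaller than $1$. So Theorem~\ref{thm:FP} is improved by a constant factor throughout this region.

Frankl~\cite{Frankl89} conjectured that every Sperner family of VC-dimension at most $d$ on $n\ge2d$ points has at most $\binom nd$ members. Ge, Wang, Xu and Zhang~\cite{GWXZ} proved this when $n$ is exponentially large in $d$. Theorem~\ref{thm:upper} shows that near the middle layer a smaller bound holds, even for $d$ linear in $n$.

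For sublinear $d$, an additional compression argument removes the term $\gamma$. This gives the upper bound in~(3).

\begin{theorem}\label{thm:sublinear}
For every $\varepsilon>0$ there is $c>0$ such that, if $\varepsilon n\le r\le(1-\varepsilon)n$ and $1\le d\le cn$, then
$M(n,r,d)\le\binom{n-1}{d}+\varepsilon\binom{n-1}{d-1}$.
\end{theorem}

\subsection{A construction in every uniformity}
The obvious analogue of a star consists of all $r$-sets containing a fixed $(r-d)$-set. It has only $\binom{n-r+d}{d}$ members, an exponentially small proportion of $\binom nd$ when $d$ and $r-d$ are linear in $n$. A different family avoids this loss.

\begin{theorem}\label{thm:lower}
For all $1\le d\le r\le n-d$ we have $M(n,r,d)\ge\binom{n-1}{d}$.
\end{theorem}

Theorem~\ref{thm:main} follows at once from Theorems~\ref{thm:upper}, \ref{thm:sublinear} and~\ref{thm:lower}, after taking complements if $r>n/2$. They are proved in Sections~\ref{sec:upper}, \ref{sec:sublinear} and~\ref{sec:lower}, respectively.

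\section{Useful Tools}
Taking a subfamily or a trace does not increase the VC-dimension. An \emph{edge} of a set system $\cG$ is a pair $(A,A\cup\{u\})$ of members with $u\notin A$. We call $A$ its \emph{lower end}, $A\cup\{u\}$ its \emph{upper end} and $u$ its \emph{direction}. The number of edges is denoted by $e(\cG)$.

\begin{theorem}[Haussler--Littlestone--Warmuth~\cite{HLW}]\label{thm:HLW}
If $\VC(\cG)\le d$, then $e(\cG)\le d|\cG|$.
\end{theorem}

The \emph{down-shift} of $\cG$ at a point $v$ replaces each member $A\ni v$ by $A\setminus\{v\}$, unless that set already belongs to $\cG$.

\begin{lemma}[Alon~\cite{Alon}, Frankl~\cite{Frankl83}]\label{lem:shift}
A down-shift does not increase the VC-dimension.
\end{lemma}

The \emph{width} of a set system is the size of its largest Sperner subfamily. The members outside such a subfamily cover all the edges, each working in one direction only.

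\begin{lemma}\label{lem:cover}
Every set system $\Psi$ has disjoint subfamilies $\Psi^-,\Psi^+$ with $|\Psi^-|+|\Psi^+|=|\Psi|-\wid(\Psi)$, such that every edge of $\Psi$ has its lower end in $\Psi^-$ or its upper end in $\Psi^+$.
\end{lemma}
\begin{proof}
Take a largest Sperner subfamily $\cA$. Let $\Psi^+$ consist of the members of $\Psi$ that properly contain a member of $\cA$, and let $\Psi^-=\Psi\setminus(\cA\cup\Psi^+)$. If the lower end of an edge lies in $\cA\cup\Psi^+$, then its upper end lies in $\Psi^+$.
\end{proof}

From now on we write
\[
p=\frac dn,\qquad \delta=1-2p,\qquad S=\binom{n}{\le d}.
\]

\begin{fact}\label{fact:binom}
Let $1\le d<n/2$. Then
\begin{equation}\label{eq:S}
\delta S\le\binom{n-1}{d},\qquad pS\le\frac{1-p}{\delta}\binom{n-1}{d-1},
\end{equation}
and for every integer $0\le i\le\delta n/2$,
\begin{equation}\label{eq:ball}
\binom{n-i}{\le d}\le S\left(1-p+\frac{2p}{\delta n}\right)^i.
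\end{equation}
\end{fact}
\begin{proof}
For $m>2d$, let $\mu_m$ be the average size of a subset of $[m]$ with at most $d$ elements. Counting the subsets that contain a given point gives $\binom{m-1}{\le d-1}=\frac{\mu_m}{m}\binom{m}{\le d}$. Hence
\[
\binom{m-1}{\le d}=\Big(1-\frac{\mu_m}{m}\Big)\binom{m}{\le d},\qquad
\binom{m-1}{d}=\Big(1-\frac{2\mu_m}{m}\Big)\binom{m}{\le d}.
\]
The second identity and $\mu_n\le d$ give the first inequality in~\eqref{eq:S}. The other follows because $p\binom{n-1}{d}=(1-p)\binom{n-1}{d-1}$.

With $x=d/(m-d+1)$ we have $\binom{m}{\le k-1}\le x\binom{m}{\le k}$ for all $k\le d$. Thus $d-\mu_m\le\sum_{j\ge1}x^j=d/(m-2d+1)$. For $n-\delta n/2\le m\le n$ this gives $\mu_m/m\ge\mu_m/n\ge p-2p/(\delta n)$, and the first identity yields~\eqref{eq:ball}.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
Throughout this section $\cF\subseteq2^{[n]}$ is a Sperner family with $\VC(\cF)\le d$, and all its members have size between $r$ and $n-r$.

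\subsection{Overview of the proof}
We delete random points from the ground set one at a time, and consider the traces of $\cF$ on what remains. Each deletion multiplies the Sauer--Shelah bound by about $1-p$. A trace loses one member for each edge in the deleted direction, so it shrinks slowly if it has few edges.

Near the middle layer, a set is the lower end of at most about $n/2$ edges, and the same holds for upper ends. By Lemma~\ref{lem:cover}, a trace of large width therefore has few edges. If the width also decayed by a factor of only $1-p$ at each step, then the traces of a family much larger than $\binom{n-1}{d}$ would soon violate Lemma~\ref{lem:Sauer}.

We do not control the width itself. Instead we reserve a small random set $U$, split each trace into fibres over the points outside $U$, and add up the widths of the fibres. Theorem~\ref{thm:HLW} shows that this \emph{local width} decays at the required rate (Claim~\ref{claim:width}). Since $U$ is random, the local width still controls the number of edges (Claim~\ref{claim:edges}). The two estimates combine into a linear recurrence.

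The use of a weighted form of Theorem~\ref{thm:HLW} together with random sets of coordinates goes back to Haussler's packing theorem~\cite{Haussler}. Fibres over a small set of coordinates were used for Sperner families, in a different way, in~\cite{GWXZ}.

\subsection{Random traces and the local width}
Let $\cG\subseteq2^V$ and $U\subseteq V$. For $Y\subseteq V\setminus U$, the \emph{fibre} of $\cG$ over $Y$ is
$\cG(Y)=\{P\subseteq U:P\cup Y\in\cG\}$. The local width of $\cG$ is
\[
a_U(\cG)=\sum_{Y\subseteq V\setminus U}\wid(\cG(Y)).
\]
Every fibre of $\cF$ is Sperner, so $a_U(\cF)=|\cF|$.

Fix positive integers $s,w$ with $s+w+d\le n$. Let $v_1,\dots,v_n$ be a uniformly random ordering of $[n]$, and let $U$ be the set of its last $s$ points. For $0\le i\le w$ put
\[
V_i=[n]\setminus\{v_1,\dots,v_i\},\qquad \cG_i=\cF|_{V_i},\qquad g_i=\E|\cG_i|,\qquad a_i=\E\, a_U(\cG_i).
\]
Given $V_i$, the point $v_{i+1}$ is uniform in $V_i$, and $U$ is a uniform $s$-subset of $V_i$. The difference $|\cG_i|-|\cG_{i+1}|$ is the number of edges of $\cG_i$ in direction $v_{i+1}$. Together with Lemma~\ref{lem:Sauer}, this gives
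\begin{equation}\label{eq:g}
g_0=|\cF|,\qquad g_i\le\binom{n-i}{\le d},\qquad g_i-g_{i+1}=\frac{\E\, e(\cG_i)}{n-i},
\end{equation}
where $i<w$ in the last identity.

\begin{claim}\label{claim:width}
Let $\theta=1-\frac{d}{n-s-w}$. Then $a_i\ge\theta^i|\cF|$ for $0\le i\le w$.
\end{claim}
\begin{poc}
Let $i<w$, condition on $V_i$ and $U$, and put $X=V_i\setminus U$. Then $v_{i+1}$ is uniform in $X$. For $Y\subseteq X$ write $\omega(Y)=\wid(\cG_i(Y))$.

If $v_{i+1}=v$, then the fibre of $\cG_{i+1}$ over $Y\subseteq X\setminus\{v\}$ is $\cG_i(Y)\cup\cG_i(Y\cup\{v\})$. Its width is at least $\max\{\omega(Y),\omega(Y\cup\{v\})\}$. Therefore
\begin{equation}\label{eq:loss}
a_U(\cG_i)-a_U(\cG_{i+1})\le\sum_{Y\subseteq X\setminus\{v\}}\min\{\omega(Y),\omega(Y\cup\{v\})\}.
\end{equation}
For an integer $h\ge1$ let $\cK_h=\{Y\subseteq X:\omega(Y)\ge h\}$. This is a subfamily of $\cF|_X$, so $\VC(\cK_h)\le d$. By Theorem~\ref{thm:HLW}, the sum of the right side of~\eqref{eq:loss} over all $v\in X$ is
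\[
\sum_{h\ge1}e(\cK_h)\le d\sum_{h\ge1}|\cK_h|=d\cdot a_U(\cG_i).
\]
Since $|X|\ge n-s-w$, averaging gives $a_{i+1}\ge\theta a_i$.
\end{poc}

\subsection{Controlling the edges via the local width}

\begin{claim}\label{claim:edges}
Let $\beta=\min\big\{1,\ \frac{n-r}{n-w}+\frac{2}{\sqrt s}\big\}$. Then $g_i-g_{i+1}\le\beta(g_i-a_i)$ for $0\le i<w$.
\end{claim}
\begin{poc}
Condition on $V_i$ and put $m=n-i$. The edges of $\cG_i$ with direction in $U$ correspond exactly to the edges of its fibres. Give such an edge $(A,A\cup\{u\})$ the weight $1/\Delta$, where
\[
\Delta=\max\{s-Z,\ Z+1\},\qquad Z=|A\cap U|.
\]
Within a fibre, a set $P$ is the lower end of at most $s-|P|$ edges, each of weight at most $1/(s-|P|)$. It is the upper end of at most $|P|$ edges, each of weight at most $1/|P|$. Applying Lemma~\ref{lem:cover} to every fibre, we see that the total weight is at most $|\cG_i|-a_U(\cG_i)$.

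Now fix an edge $(A,A\cup\{u\})$ of $\cG_i$. We have $u\in U$ with probability $s/m$. Given this event, $U\setminus\{u\}$ is a uniform $(s-1)$-subset of the other $m-1\ge n-w$ points. So $Z$ is hypergeometric, with variance at most $s/4$.

Since $A$ is the trace of a member of $\cF$, both $A$ and $V_i\setminus A$ have at most $n-r$ elements. Hence $Z$ and $s-1-Z$ both have conditional mean at most $s(n-r)/(n-w)$. The deviation of $Z$ from its mean is at most $\sqrt s/2$ on average, so
\[
\E[\Delta\mid u\in U]\le1+\frac{s(n-r)}{n-w}+\frac{\sqrt s}{2}.
\]
Also $\Delta\le s$ always. Thus $\E[\Delta\mid u\in U]\le s\beta$, and by Jensen's inequality the edge contributes at least $\frac sm\cdot\frac1{s\beta}$ to the expected total weight. Summing over the edges and removing the conditioning, we obtain
\[
g_i-a_i\ge\frac{\E\, e(\cG_i)}{\beta(n-i)}.
\]
The claim now follows from~\eqref{eq:g}.
\end{poc}

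\subsection{Solving the recurrence}
Put $\lambda=1-\beta$ and $p'=1-\theta$. Claims~\ref{claim:width} and~\ref{claim:edges} give
\[
g_{i+1}\ge\lambda g_i+\beta\theta^i|\cF|\qquad(0\le i<w).
\]
Provided that $\theta-\lambda=\beta-p'$ is positive, iteration and~\eqref{eq:g} yield
\[
\binom{n-w}{\le d}\ge g_w\ge|\cF|\left(\lambda^w+\beta\,\frac{\theta^w-\lambda^w}{\theta-\lambda}\right)=|\cF|\,\frac{\beta\theta^w-p'\lambda^w}{\beta-p'}.
\]
Equivalently,
\begin{equation}\label{eq:master}
|\cF|\le\left(1-\frac{p'}{\beta}\right)\cdot\theta^{-w}\binom{n-w}{\le d}\cdot\left(1-\frac{p'}{\beta}\Big(\frac{\lambda}{\theta}\Big)^w\right)^{-1}.
\end{equation}

It remains to choose $s$ and $w$. In the rest of this section all implied constants are absolute. Let
\[
\zeta=\frac{n^{2/3}\log n}{n-2d}=\frac{\log n}{\delta n^{1/3}},\qquad s=\lceil n^{2/3}\rceil,\qquad w=\left\lceil\frac{4\log n}{\delta}\right\rceil.
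\]
By hypothesis $\zeta\le1/K$. Taking $K$ large, we may assume that $\zeta$ is small and hence that $n$ is large. Then $w\le5\zeta n^{1/3}$ and $s+w\le3\zeta\delta n$. In particular $s+w+d\le n$ and $w\le\delta n/2$. Moreover
\[
p\le p'\le p+O(pn^{-1/3}),\qquad \frac12\le\beta\le\frac{n-r}{n}+O(n^{-1/3}).
\]

We estimate the three factors of~\eqref{eq:master}, starting from the right. We have $\lambda\le\frac12$ and $\theta\ge\frac{1+\delta}{2}-O(\zeta\delta)\ge\frac12+\frac\delta4$. So $\theta>\lambda$, as required, and
\[
(\lambda/\theta)^w\le(1+\delta/2)^{-w}\le e^{-\delta w/4}\le1/n.
\]
The third factor is therefore $1+O(p/n)$. By~\eqref{eq:ball} and $\delta n\ge n^{2/3}$, the second factor is at most
\[
S\big(1+O(pn^{-1/3})\big)^w\le S\big(1+O(p\zeta)\big).
\]
The first factor is at most
\[
1-\frac{pn}{n-r}+O(pn^{-1/3})=\delta+p\left(\frac{n-2r}{n-r}+O(n^{-1/3})\right).
\]
Multiply these estimates and apply~\eqref{eq:S}. Since $\gamma=\frac{1-p}{\delta}\cdot\frac{n-2r}{n-r}$, we get
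\[
|\cF|\le\big(1+O(p\zeta)\big)\left(\binom{n-1}{d}+\big(\gamma+O(\zeta)\big)\binom{n-1}{d-1}\right).
\]
As $\gamma\le1$, the second bracket is $O\big(\binom nd\big)$. Since $p\binom nd=\binom{n-1}{d-1}$, the first bracket adds only $O(\zeta)\binom{n-1}{d-1}$. This proves Theorem~\ref{thm:upper}.\qed

\section{Unbalanced layers via compression: Proof of Theorem~\ref{thm:sublinear}}\label{sec:sublinear}

\subsection{Overview of the proof}
For $r<n/2$, Claim~\ref{claim:edges} allows every set in $\Psi^-\cup\Psi^+$ to cover a proportion $1-r/n$ of the directions, although a set in $\Psi^+$ can cover only about $r/n$. Here we allow every set the smaller proportion, and bound the total overflow separately. The overflow can only grow under down-shifts outside $U$. After shifting, the fibres of VC-dimension at least two are negligible when $p$ is small, and the others are easy to handle.

By taking complements we may assume that $\varepsilon\le\rho:=r/n\le1/2$. Put $\eta=\varepsilon^2/20$ and $w=\lceil3/\eta\rceil$. Choose $s$ large in terms of $\eta$, and then $c$ small in terms of $\eta$ and $s$. Implied constants in this section depend only on $\varepsilon$. Note that $1/n\le p\le c$.

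Let $\cF\subseteq\binom{[n]}{r}$ have VC-dimension at most $d$. We may assume that $|\cF|\ge\binom{n-1}{d}$, so that $(1-2p)S\le|\cF|\le S$. Run the random process of Section~\ref{sec:upper} with these values of $s$ and $w$. By~\eqref{eq:ball}, \eqref{eq:g} and Claim~\ref{claim:width}, for $0\le i\le w$,
\begin{equation}\label{eq:small}
g_i\le S-ipS+O(p^2S),\qquad a_i\ge|\cF|-ipS-O(p^2S).
\end{equation}
In particular $g_0-g_w\ge(w-2-O(p))pS$. Hence we can fix an index $i<w$ with
\begin{equation}\label{eq:step}
g_i-g_{i+1}\ge(1-\eta)pS.
\end{equation}

\subsection{An estimate for the overflow}
Call $P\subseteq U$ \emph{typical} if $\big||P|-\rho s\big|\le\eta s$. Let $\cH$ consist of the members $A\in\cG_i$ for which $A\cap U$ is typical. Put $D=(\rho+\eta)s$. For $P\in\Psi\subseteq2^U$, let $N_\Psi(P)$ be the set of directions of the edges of $\Psi$ with lower end $P$. The \emph{overflow} of $\Psi$ is
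\[
f(\Psi)=\sum_{P\in\Psi}\max\{|N_\Psi(P)|-D,\ 0\}.
\]

\begin{claim}\label{claim:overflow}
For every outcome of the random ordering, $\sum_{Y}f(\cH(Y))\le(1-2\rho+\eta)spS$.
\end{claim}
\begin{poc}
We first check that
\begin{equation}\label{eq:super}
f(\Psi\cup\Psi')+f(\Psi\cap\Psi')\ge f(\Psi)+f(\Psi').
\end{equation}
A set $P$ that lies in just one of $\Psi,\Psi'$ contributes at least as much to the union as to that family. If $P$ lies in both, then its sets of directions in $\Psi\cup\Psi'$ and $\Psi\cap\Psi'$ are the union and the intersection of $N_\Psi(P)$ and $N_{\Psi'}(P)$. The inequality for its contribution follows from the convexity of $t\mapsto\max\{t-D,0\}$.

A down-shift at a point $v\notin U$ replaces the fibres over $Y\not\ni v$ and $Y\cup\{v\}$ by their union and their intersection, respectively. Apply such shifts to $\cH$ until none changes the family, and call the result $\cH^*$. By~\eqref{eq:super} it suffices to prove the claim for $\cH^*$.

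The fibres of $\cH^*$ still consist of typical sets, and $\VC(\cH^*)\le d$ by Lemma~\ref{lem:shift}. Also $\cH^*(Y)\subseteq\cH^*(Y')$ whenever $Y'\subseteq Y$. So if $\cH^*(Y)$ shatters $T$, then $\cH^*$ shatters $T\cup Y$, and hence $|T|\le d-|Y|$. We distinguish three cases.

\medskip\noindent\textbf{Case 1.} If $|Y|\ge d$, then the fibre has at most one member and its overflow is zero.

\medskip\noindent\textbf{Case 2.} If $|Y|=d-1$, then the fibre has at most one edge in each direction, since two parallel edges would shatter a pair. So it has at most $s$ edges. If at least two sets contribute to the overflow, then the overflow is at most $s-2D\le(1-2\rho)s$. If only one does, then the overflow is at most $(1-\rho+\eta)s-D=(1-2\rho)s$, because that set is typical. The number of sets $Y$ in this case is at most $\binom{n-1}{d-1}\le pS$.

\medskip\noindent\textbf{Case 3.} There are at most $\binom{n}{\le d-2}=O(p^2S)$ sets $Y$ with $|Y|\le d-2$, and each fibre has overflow at most $s2^s$. Their total contribution is at most $\eta spS$ when $c$ is small.

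\medskip\noindent Adding the three cases proves the claim.
\end{poc}

\subsection{Completing the proof}
Apply Lemma~\ref{lem:cover} to $\Psi=\cG_i(Y)$, and count only the edges of the subfamily $\cH(Y)$. A set in $\Psi^+$ is the upper end of at most $D$ of them. A set in $\Psi^-$ is the lower end of at most $D$ of them, apart from its contribution to $f(\cH(Y))$. Summing over $Y$ and using Claim~\ref{claim:overflow}, we obtain
\begin{equation}\label{eq:edgeupper}
\E\sum_Ye(\cH(Y))\le D(g_i-a_i)+(1-2\rho+\eta)spS.
\end{equation}

For a lower bound, condition on $V_i$ and fix an edge $(A,A\cup\{u\})$ of $\cG_i$. Then $r-w\le|A|\le r$. Given $u\in U$, the variable $|A\cap U|$ has variance at most $s/4$. Its mean is within $2$ of $\rho s$, because $n\ge1/c$ is large. Since $s$ is large, Chebyshev's inequality shows that both ends of the edge lie in $\cH$ with conditional probability at least $1-\eta$. By~\eqref{eq:g} and~\eqref{eq:step},
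\[
\E\sum_Ye(\cH(Y))\ge(1-\eta)s(g_i-g_{i+1})\ge(1-2\eta)spS.
\]
Comparing this with~\eqref{eq:edgeupper} gives
\[
g_i-a_i\ge\frac{2\rho-3\eta}{\rho+\eta}\,pS\ge\Big(2-\frac{5\eta}{\varepsilon}\Big)pS=\Big(2-\frac\varepsilon4\Big)pS.
\]
On the other hand, $g_i-a_i\le S-|\cF|+O(p^2S)$ by~\eqref{eq:small}. Hence, by~\eqref{eq:S} and since $c$ is small,
\[
|\cF|\le(1-2p)S+\Big(\frac\varepsilon4+O(p)\Big)pS\le\binom{n-1}{d}+\varepsilon\binom{n-1}{d-1}.
\]
This proves Theorem~\ref{thm:sublinear}.\qed

\section{Construction via lattice paths: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
We build a family that attains Lemma~\ref{lem:Sauer} and take one of its layers. Describing such extremal families by one forbidden trace on each $(d+1)$-set is standard; see~\cite{FW}.

\subsection{The set system}
Put $t=r-d\ge0$. Given $A\subseteq[n]$, read the points $1,\dots,n$ in order, and guess at each point whether it belongs to $A$. The rule is:
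\begin{center}
if $k$ mistakes have been made before the point $j$, guess $j\in A$ exactly when $j\le t+2k$.
\end{center}
Let $\cK$ consist of the sets $A$ on which this rule makes at most $d$ mistakes, and let $\cF=\cK\cap\binom{[n]}{r}$.

\begin{claim}
$\VC(\cK)\le d$.
\end{claim}
\begin{poc}
Let $T=\{j_1<\dots<j_{d+1}\}$ and $B=\{j_i:j_i>t+2(i-1)\}$. Suppose that $A\cap T=B$. We show by induction that at least $i$ mistakes are made up to and including the point $j_i$. At least $i-1$ are made before $j_i$. If exactly $i-1$ are made, then we guess $j_i\in A$ precisely when $j_i\notin B$, so this guess is wrong. Hence $A\notin\cK$, and $B\notin\cK|_T$.
\end{poc}

\subsection{Counting the members}
Let $k_j$ be the number of mistakes among the first $j$ points, and put $y_j=j-2k_j-t$. Then $y_0,\dots,y_n$ is a walk starting at $-t$, which steps up after a correct guess and down after a mistake. The walk determines $A$, and every walk with $n$ steps $\pm1$ starting at $-t$ arises in this way. If the total number of mistakes is $k\le d$, then the walk ends at
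\[
y_n=n-2k-t\ge n-d-r\ge0.
\]
Call a step from $0$ to $-1$ a \emph{drop}.

\begin{claim}\label{claim:size}
If the walk of $A$ has $k\le d$ down-steps, of which $\ell$ are drops, then $|A|=t+k+\ell$.
\end{claim}
\begin{poc}
We guess $j+1\in A$ exactly when $y_j\le-1$. So the elements of $A$ correspond to the up-steps that start at a negative height and the down-steps that start at a nonnegative height. Suppose that $k^+$ down-steps start at a positive height. Then there are $k^++\ell$ steps of the second kind.

The walk starts at $-t\le0$ and ends at a nonnegative height. Among its steps within $(-\infty,0]$, the up-steps therefore outnumber the down-steps by exactly $t$. So there are $t+k-k^+$ steps of the first kind.
\end{poc}

The next claim is an instance of the reflection principle. We set $\binom ni=0$ for $i<0$.

\begin{claim}\label{claim:reflect}
Let $0\le k\le d$ and $\ell\ge0$. The number of walks with $k$ down-steps and at least $\ell$ drops is $\binom{n}{k-\ell}$.
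\end{claim}
\begin{poc}
Let $\tau_0$ be the first time at height $0$, let $\tau_1$ be the first later time at $-1$, let $\tau_2$ be the first time after that at $0$, and so on. Since $y_n\ge0$, the walk has at least $\ell$ drops if and only if $\tau_0,\dots,\tau_{2\ell}$ all exist.

For each $0\le i<\ell$, change the signs of all steps between the times $\tau_{2i}$ and $\tau_{2i+1}$. The new walk first reaches height $h$ at time $\tau_h$, for $0\le h\le2\ell$. It ends at $y_n+2\ell$, so it has $k-\ell$ down-steps. Conversely, any walk from $-t$ with $k-\ell$ down-steps ends at height at least $2\ell$. It therefore reaches each of the heights $0,\dots,2\ell$, and the sign changes can be undone in exactly one way.
\end{poc}

By Claim~\ref{claim:size}, a member of $\cK$ has size $r$ exactly when $k+\ell=d$. By Claim~\ref{claim:reflect}, the number of walks with $d-\ell$ down-steps and exactly $\ell$ drops is $\binom{n}{d-2\ell}-\binom{n}{d-2\ell-1}$. Hence
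\[
|\cF|=\sum_{\ell=0}^{d}\left(\binom{n}{d-2\ell}-\binom{n}{d-2\ell-1}\right)=\sum_{i=0}^d(-1)^i\binom{n}{d-i}=\binom{n-1}{d}.
\]
This proves Theorem~\ref{thm:lower}.\qed

\section{Concluding remarks}
Question~\ref{ques} is not completely answered here. Our theorems give nothing new for $r=d+1$, where the constructions of~\cite{TX,ZGlift} suggest that the exact answer is complicated. When $d$ is linear in $n$ and $r/n$ is bounded away from $1/2$, a constant factor remains between Theorems~\ref{thm:upper} and~\ref{thm:lower}. We expect the construction to be asymptotically optimal there.

\begin{conj}\label{conj}
If $d/n\to p$ and $r/n\to\rho$ with $0<p<\rho<1-p$, then $M(n,r,d)=(1+o(1))\binom{n-1}{d}$.
\end{conj}

Theorem~\ref{thm:main} proves this for $\rho=1/2$, and Theorem~\ref{thm:sublinear} confirms it to first order in $p$ for every $\rho$. To extend the proof in Section~\ref{sec:sublinear}, one would need to handle fibres of every VC-dimension, rather than discarding those of dimension at least two.

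In the middle layer, Theorem~\ref{thm:main} holds for $n-2d\gg n^{2/3}\log n$ and fails for $n-2d=2$. It would be interesting to locate the transition. A natural guess is that it occurs when $n-2d$ has order $\sqrt n$, since this is where $\binom{n}{\le d}$ stops being a constant proportion of the whole cube.

\end{document}
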